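\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[unicode=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\bbE}{\mathbb{E}}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\wcol}{wcol}

\begin{document}
\title{Poset dimension characterizes bounded expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joret, Micek, Ossona de Mendez and Wiechert conjectured that a monotone class of graphs has bounded expansion if and only if, for every \(h\), posets of height at most \(h\) with cover graphs in the class have bounded dimension.
We give a short proof of this conjecture.
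The main step is that every graph of average degree \(D\) contains the cover graph of a poset of height at most \(2\) and dimension at least \(D/32\).
\end{abstract}
\maketitle

\section{Introduction}

The \emph{dimension} of a finite partially ordered set (poset) \(P\), denoted \(\dim(P)\), is the smallest positive number of linear orders whose intersection is the order of \(P\).
The \emph{height} of \(P\) is the largest size of a chain in \(P\).
The \emph{cover graph} of \(P\) has the elements of \(P\) as vertices, and it has an edge \(xy\) whenever \(x<y\) and no element lies strictly between \(x\) and \(y\).
Small height alone does not force small dimension.
The \emph{standard example} \(S_n\), which has elements \(a_1,\dots,a_n,b_1,\dots,b_n\) and relations \(a_i<b_j\) for \(i\neq j\), has height \(2\) and dimension \(n\) for \(n\ge 2\).

The situation changes when the cover graph is sparse.
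Dimension is bounded by an absolute constant for cover graphs that are forests~\cite{trotter-moore} or have treewidth at most \(2\)~\cite{joret-et-al,seweryn}.
For planar cover graphs it is unbounded~\cite{kelly}, but Streib and Trotter~\cite{streib-trotter} bounded it by a function of the height.
Their theorem was extended by Walczak~\cite{walczak} to graphs excluding a topological minor, and by Joret, Micek and Wiechert~\cite{sparsity-dimension} to all classes of bounded expansion (see Section~\ref{sec:sparsity} for the definition).

Joret, Micek, Ossona de Mendez and Wiechert~\cite{nowhere-dense} studied the converse for \emph{monotone} classes, that is, classes closed under taking subgraphs.
They proved that such a class is nowhere dense if and only if, for all \(h\) and \(\varepsilon>0\), the \(n\)-element posets of height at most \(h\) with cover graphs in the class have dimension \(O(n^\varepsilon)\).
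They conjectured that replacing \(O(n^\varepsilon)\) with \(O(1)\) gives exactly the classes of bounded expansion.
We confirm this conjecture, also for two parameters which can be much smaller than dimension.

\begin{theorem}\label{thm:main}
  For a monotone class of graphs \(\calC\), the following are equivalent.
  \begin{enumerate}
    \item\label{itm:be} The class \(\calC\) has bounded expansion.
    \item\label{itm:dim} For every \(h\), posets of height at most \(h\) with cover graphs in \(\calC\) have bounded dimension.
    \item\label{itm:bdim} For every \(h\), these posets have bounded Boolean dimension.
    \item\label{itm:ldim} For every \(h\), these posets have bounded local dimension.
  \end{enumerate}
\end{theorem}

The conjectured implication from (\ref{itm:dim}) to (\ref{itm:be}) holds in the following quantitative form.

\begin{theorem}\label{thm:lower}
  Let \(r\ge 0\), and let \(G\) contain a \(({\le}r)\)-subdivision of a graph of average degree \(D\).
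  Then some subgraph of \(G\) is the cover graph of a poset of height at most \(r+2\) and dimension at least \(D/32\).
\end{theorem}

The closest earlier bounds also come from random or counting arguments.
Erd\H{o}s, Kierstead and Trotter~\cite{erdos-kierstead-trotter} estimated the dimension of posets given by random subgraphs of \(K_{n,n}\).
For an arbitrary \(n\)-vertex graph of average degree \(D\), comparing the number of subgraphs with the number of linear orders gives a poset of dimension \(\Omega(D/\log n)\), see Hodor, Micek and Trotter~\cite{hodor-micek-trotter}.
This does not settle the conjecture, because in a class of unbounded expansion \(D\) may grow arbitrarily slowly with \(n\).
The bound in Theorem~\ref{thm:lower} does not depend on \(n\).
Removing the logarithm also improves the lower bound \(\Omega(n^{1/3}/\log n)\) obtained in~\cite{hodor-micek-trotter} for posets excluding \(S_3\).

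\begin{corollary}\label{cor:S3}
  There are \(n\)-element posets of dimension \(\Omega(n^{1/3})\) with no subposet isomorphic to \(S_3\).
\end{corollary}

For the other direction, it is shown in~\cite{nowhere-dense} that a poset of height at most \(h\) with cover graph \(G\) has dimension at most \(4^{c}\), where \(c\) is the weak coloring number \(\wcol_{3h-3}(G)\).
We modify that argument to reduce the radius from \(3h-3\) to \(2h-2\), which is best possible.

\begin{theorem}\label{thm:upper}
  Let \(h\ge 2\), let \(P\) be a poset of height at most \(h\) with cover graph \(G\), and let \(c=\wcol_{2h-2}(G)\).
  Then \(\dim(P)\le(2c+1)(h+1)^c\).
  On the other hand, \(\dim(P)\) is not bounded by any function of \(h\) and \(\wcol_{2h-3}(G)\).
\end{theorem}

The proof of Theorem~\ref{thm:upper} resembles the one that Seweryn~\cite{seweryn} gave for treewidth \(2\), although it makes no use of series-parallel graphs.
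He assigns a short \emph{signature} to every incomparable pair, and shows that pairs with a common signature cannot form an alternating cycle.
For Theorem~\ref{thm:upper} we do the same, with an ordering of the vertices in the role of his tree-decomposition.

For Theorem~\ref{thm:lower} we assign a signature to every \emph{set} of edges reversed by a linear order, and two different sets with a common signature would produce an alternating cycle.
Hence there are so few of these sets that, after deleting a random set of edges, no linear extension reverses many of the deleted ones.
The uniqueness statement is a form of the classical fact that an acyclic orientation is determined by its outdegrees; see~\cite{kahale-schulman,manber-tompa} for bounds on the number of acyclic orientations.
Random subgraphs were used in a similar spirit by Esperet, Harms and Kupavskii~\cite{esperet-harms-kupavskii}, who characterized bounded expansion in terms of distance sketches.

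The linear dependence on \(D\) in Theorem~\ref{thm:lower} is optimal, since a complete graph of degree \(D\) has only \(D+1\) vertices and dimension never exceeds the number of elements.
We have not optimized the constant \(32\).
For one fixed height \(h\), Theorems~\ref{thm:lower} and~\ref{thm:upper} give a necessary and a sufficient condition for bounded dimension, and these two conditions do not coincide.
We leave open an exact characterization for a single value of \(h\).

\section{Poset preliminaries}

Posets and graphs are finite and non-empty, graphs are simple, and logarithms are binary.
A \emph{covering chain} from \(x\) to \(y\) is a sequence \(x=z_0<z_1<\dots<z_k=y\) which forms a path in the cover graph.
Its \emph{length} is \(k\).
Such a chain exists whenever \(x\le y\).

We write \(\Inc(P)\) for the set of ordered pairs of incomparable elements of \(P\).
A \emph{linear extension} of \(P\) is a linear order on its elements that contains the order of \(P\).
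It \emph{reverses} a pair \((x,y)\) if it puts \(y\) below \(x\).
A subset of \(\Inc(P)\) is \emph{reversible} if one linear extension reverses all of its pairs.

\begin{observation}\label{obs:cover}
  For \(d\ge 1\), we have \(\dim(P)\le d\) if and only if \(\Inc(P)\) is a union of \(d\) reversible sets.
\end{observation}

An \emph{alternating cycle} is a sequence of \(k\ge 2\) incomparable pairs \((x_1,y_1),\dots,(x_k,y_k)\) such that \(x_i\le y_{i+1}\) for all \(i\), with indices taken modulo \(k\).
The next criterion is due to Trotter and Moore~\cite{trotter-moore}.

\begin{observation}\label{obs:cycle}
  A subset of \(\Inc(P)\) is reversible if and only if it contains no alternating cycle.
\end{observation}

A poset \(P\) has \emph{Boolean dimension} at most \(d\) if there are linear orders \(L_1,\dots,L_d\) on its elements and a function \(f\colon\{0,1\}^d\to\{0,1\}\) with the following property.
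For distinct elements \(x\) and \(y\), we have \(x<y\) in \(P\) if and only if \(f(t_1,\dots,t_d)=1\), where \(t_i=1\) exactly when \(x<y\) in \(L_i\).

A poset \(P\) has \emph{local dimension} at most \(d\) if there is a family of linear extensions of subposets of \(P\) such that each element occurs in at most \(d\) members, any two comparable elements occur together in some member, and each pair in \(\Inc(P)\) is reversed by some member.
See~\cite{comparing} for background on both parameters.
Each of them is at most \(\dim(P)\), and none of the three parameters increases when we pass to a subposet.

Every bipartite graph \(H\) in this paper comes with a fixed bipartition \((A,B)\), which is inherited by its subgraphs.
When we write an edge as \(ab\), we mean that \(a\in A\) and \(b\in B\).
By \(P(H)\) we denote the poset on \(A\cup B\) whose strict relations are \(a<b\) for \(ab\in E(H)\).

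\section{Bounded expansion and weak reachability}\label{sec:sparsity}

A \emph{\(({\le}r)\)-subdivision} of a graph is obtained by replacing its edges with internally disjoint paths, each having at most \(r\) internal vertices.
A class \(\calC\) has \emph{bounded expansion} if for every \(r\ge 0\) there is a bound on the average degree of graphs that have a \(({\le}r)\)-subdivision contained in a member of \(\calC\).
This is one of several equivalent definitions, see~\cite{sparsity-book}.

\begin{lemma}\label{lem:subdivision}
  Let \(G\) contain a \(({\le}r)\)-subdivision of a graph \(\Gamma\) of average degree \(D\).
  Then there is a bipartite graph \(K\) of average degree at least \(D/2\) with the following property.
  For every spanning subgraph \(H\) of \(K\), the poset \(P(H)\) is a subposet of a poset of height at most \(r+2\) whose cover graph is a subgraph of \(G\).
\end{lemma}
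\begin{proof}
  Let \(K\) be a spanning bipartite subgraph of \(\Gamma\) with at least half of the edges, and let \((A,B)\) be its bipartition.
  Given \(H\), let \(G'\) be the subgraph of \(G\) formed by \(A\cup B\) and the paths representing the edges of \(H\).
  Direct each of these paths from \(A\) to \(B\).
  The vertices in \(A\) have no incoming edges and the vertices in \(B\) have no outgoing edges, so every non-trivial directed path lies inside the path representing a single edge of \(H\).
  Thus reachability is a partial order of height at most \(r+2\).
  No two edges of \(H\) have the same ends, so the cover graph of this order is \(G'\).
  Its restriction to \(A\cup B\) is \(P(H)\).
\end{proof}

Let \(\preceq\) be a linear order on the vertices of a graph \(G\).
A vertex \(u\) is \emph{weakly \(r\)-reachable} from a vertex \(v\) if there is a path of length at most \(r\) between \(v\) and \(u\) whose \(\preceq\)-least vertex is \(u\).
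In particular, \(v\) is weakly \(r\)-reachable from itself.
The \emph{weak coloring number} \(\wcol_r(G)\) is the least \(c\) such that, for some order \(\preceq\), at most \(c\) vertices are weakly \(r\)-reachable from any one vertex.
We use the following theorem of Zhu~\cite{zhu}.

\begin{theorem}\label{thm:zhu}
  A class \(\calC\) has bounded expansion if and only if, for every \(r\), the numbers \(\wcol_r(G)\) for \(G\in\calC\) are bounded.
\end{theorem}

\begin{lemma}\label{lem:coloring}
  Let \(c=\wcol_r(G)\).
  There are a linear order \(\preceq\) on \(V(G)\) and a coloring \(\varphi\colon V(G)\to\{1,\dots,c\}\) with the following property.
  If \(\varphi(u)=\varphi(v)\), and \(u\) and \(v\) are joined by a walk of length at most \(r\) whose \(\preceq\)-least vertex is \(u\) or \(v\), then \(u=v\).
\end{lemma}
\begin{proof}
  Take an order witnessing \(\wcol_r(G)=c\), and color the vertices in this order.
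  Give each vertex a color which is absent from the at most \(c-1\) other vertices weakly \(r\)-reachable from it.
  A walk as in the statement contains a path between \(u\) and \(v\), so one of these vertices is weakly \(r\)-reachable from the other.
  As they have the same color, they are equal.
\end{proof}

\section{The proof}

We first use signatures of sets to prove Theorem~\ref{thm:lower} and its analogues for Boolean and local dimension.
Then we use signatures of pairs to prove Theorem~\ref{thm:upper}.
Theorem~\ref{thm:main} is derived at the end.

\subsection{Signatures of sets}

Let \(K\) be a bipartite graph with bipartition \((A,B)\), with \(n\) vertices and \(m\) edges, and let \(D=2m/n\) be its average degree.
The \emph{trace} of a linear order \(L\) on \(V(K)\) is the set
\[
  \{ab\in E(K) : b<a \text{ in } L\}.
\]
A \emph{trace in \(K\)} is the trace of some linear order.
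For example, the empty set is a trace.
The \emph{signature} of a trace \(F\) is the sequence
\[
  \sigma(F)=(\deg_F(v))_{v\in V(K)},
\]
where \(\deg_F(v)\) is the number of edges of \(F\) incident with \(v\).

\begin{claim}\label{clm:unique}
  Distinct traces in \(K\) have distinct signatures.
\end{claim}
\begin{proof}
  Suppose that \(F\) and \(F'\) are distinct traces with \(\sigma(F)=\sigma(F')\), and let \(L\) be a linear order with trace \(F\).
  Direct the edges of \(F\setminus F'\) from \(B\) to \(A\), and the edges of \(F'\setminus F\) from \(A\) to \(B\).
  At least one edge has been directed, and every vertex has equal indegree and outdegree.
  Hence there is a directed cycle \(b_1a_1b_2a_2\dots b_ka_k\) with \(k\ge 2\).
  For every \(i\) we have \(a_ib_i\in F\) and \(a_ib_{i+1}\in E(K)\setminus F\).
  Therefore the pairs \((a_i,b_i)\) form an alternating cycle in \(P(K-F)\).
  However, \(L\) is a linear extension of \(P(K-F)\) which reverses all of these pairs.
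  This contradicts Observation~\ref{obs:cycle}.
\end{proof}

\begin{claim}\label{clm:count}
  There are at most \((D+1)^n\) traces in \(K\), and
  \[
    \sum_{F} 4^{-|F|}\le 2^n,
  \]
  where the sum is over all traces \(F\) in \(K\).
\end{claim}
\begin{proof}
  By Claim~\ref{clm:unique} and the inequality between the arithmetic and geometric means, the number of traces is at most \(\prod_v(\deg_K(v)+1)\le(D+1)^n\).
  Since \(\sum_v\deg_F(v)=2|F|\), Claim~\ref{clm:unique} also gives
  \[
    \sum_F 4^{-|F|}=\sum_F\prod_{v}2^{-\deg_F(v)}\le\prod_v\sum_{k\ge 0}2^{-k}=2^n.\qedhere
  \]
\end{proof}

\begin{claim}\label{clm:dim}
  Some spanning subgraph \(H\) of \(K\) satisfies \(\dim(P(H))\ge D/16\).
\end{claim}
\begin{proof}
  Let \(d\) be the maximum of \(\dim(P(H))\) over the spanning subgraphs \(H\) of \(K\).
  For such a subgraph, let \(R(H)\) be the largest size of a trace in \(K\) disjoint from \(E(H)\).

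  By Observation~\ref{obs:cover}, there are \(d\) linear extensions of \(P(H)\) which together reverse all incomparable pairs.
  Their traces are disjoint from \(E(H)\).
  They cover \(E(K)\setminus E(H)\), because the ends of every edge in this set are incomparable in \(P(H)\).
  Thus
  \begin{equation}\label{eq:deleted}
    |E(K)\setminus E(H)|\le d\cdot R(H).
  \end{equation}

  Now obtain \(H\) from \(K\) by deleting each edge independently with probability \(1/8\).
  A fixed trace \(F\) is disjoint from \(E(H)\) with probability \(8^{-|F|}\).
  The number \(2^{R(H)}\) is at most the sum of \(2^{|F|}\) over the traces \(F\) disjoint from \(E(H)\).
  By Jensen's inequality and Claim~\ref{clm:count},
  \[
    2^{\bbE[R(H)]}\le\bbE\bigl[2^{R(H)}\bigr]\le\sum_F 2^{|F|}\,8^{-|F|}\le 2^n,
  \]
  so \(\bbE[R(H)]\le n\).
  Taking expectations in~\eqref{eq:deleted}, we get \(m/8\le dn\), that is, \(d\ge D/16\).
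\end{proof}

Theorem~\ref{thm:lower} follows by applying Claim~\ref{clm:dim} to the graph \(K\) given by Lemma~\ref{lem:subdivision}.

\begin{proof}[Proof of Corollary~\ref{cor:S3}]
  For every prime power \(q\) there is a \((q+1)\)-regular bipartite graph \(K\) on \(2(q+1)(q^2+1)\) vertices with no cycle of length \(6\)~\cite{benson}.
  For \(n\ge 30\), take the largest power of two \(q\) for which this graph has at most \(n\) vertices, so that \(q=\Omega(n^{1/3})\).
  Claim~\ref{clm:dim} gives a subgraph \(H\) with \(\dim(P(H))\ge(q+1)/16\).
  The strict relations of \(S_3\) form a cycle of length \(6\), so \(P(H)\) does not contain \(S_3\).
  This remains true after we add isolated elements to reach \(n\) elements.
\end{proof}

For the other two parameters, we encode each of the \(2^m\) spanning subgraphs of \(K\) by signatures and count the possible codes.

\begin{claim}\label{clm:bdim}
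  If \(P(H)\) has Boolean dimension at most \(d\) for every spanning subgraph \(H\) of \(K\), then \(D/2\le 2^d+d\log(D+1)\).
\end{claim}
\begin{proof}
  Let \(L_1,\dots,L_d\) and \(f\) witness the bound for \(P(H)\).
  For every edge \(ab\) of \(K\), the traces of these orders determine the relative position of \(a\) and \(b\) in each order.
  Together with \(f\), they therefore determine \(H\).
  By Claim~\ref{clm:count}, we have \(2^m\le 2^{2^d}(D+1)^{dn}\).
  Now take logarithms and divide by \(n\).
\end{proof}

\begin{claim}\label{clm:ldim}
  If \(D\ge 2\) and \(P(H)\) has local dimension at most \(d\) for every spanning subgraph \(H\) of \(K\), then \(D/2\le d\log(2dD(D+1))\).
\end{claim}
\begin{proof}
  Fix \(H\) and a family witnessing the bound for \(P(H)\).
  Replace each member, say with ground set \(X\), by its restrictions to those components of \(K[X]\) which have an edge.
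  We obtain linear orders \(L_1,\dots,L_k\) on sets \(W_1,\dots,W_k\), and each vertex lies in at most \(d\) of these sets.
  Let \(F_j\) be the trace of \(L_j\) in \(K[W_j]\).
  No member of the family reverses an edge of \(H\), and every other edge of \(K\) is reversed by some member.
  Hence
  \[
    E(K)\setminus E(H)=F_1\cup\dots\cup F_k.
  \]

  For every vertex \(v\), assign distinct numbers \(t_j(v)\in\{1,\dots,d\}\) to the indices \(j\) with \(v\in W_j\).
  The sets \(W_j'=\{(v,t_j(v)):v\in W_j\}\) are pairwise disjoint subsets of \(V(K)\times\{1,\dots,d\}\).
  We record two objects.
  The first is the forest on \(V(K)\times\{1,\dots,d\}\) obtained by copying a spanning tree of each \(K[W_j]\) onto \(W'_j\).
  The second is the function which takes the value \(\deg_{F_j}(v)\) at each \((v,t_j(v))\), and the value \(0\) at all remaining points.

  The sets \(W_j'\) are the vertex sets of the non-trivial components of the forest.
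  So the record determines each \(W_j\) together with the signature of \(F_j\).
  By Claim~\ref{clm:unique} applied to \(K[W_j]\), it determines each \(F_j\), and hence it determines \(H\).

  The forest has at most \(dn\) edges, chosen among the \(d^2m\) possible copies of edges of \(K\).
  Since \(D\ge 2\), we have \(dn\le d^2m\), so there are at most \((ed^2m/(dn))^{dn}\le(2dD)^{dn}\) possible forests.
  There are at most \(\prod_v(\deg_K(v)+1)^d\le(D+1)^{dn}\) possible functions.
  Therefore \(2^m\le(2dD(D+1))^{dn}\), and the claim follows.
\end{proof}

\subsection{Signatures of pairs}

Let \(P\), \(G\), \(h\) and \(c\) be as in Theorem~\ref{thm:upper}.
Fix an order \(\preceq\) and a coloring \(\varphi\) given by Lemma~\ref{lem:coloring} for \(r=2h-2\).
In this subsection, ``least'' always refers to \(\preceq\).

The \emph{level} \(\lambda(z)\in\{0,\dots,h-1\}\) of an element \(z\) is the largest length of a covering chain ending at \(z\).
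Thus every covering chain ending at \(z\) has length at most \(\lambda(z)\), and every covering chain starting at \(z\) has length at most \(h-1-\lambda(z)\).
The \emph{label} of \(z\) is the pair \((\varphi(z),\lambda(z))\).
The use of levels is what allows a smaller radius than in~\cite{nowhere-dense}.

Let \(U^*(x)\) be the set of elements \(z\ge x\) such that \(z\) is the least vertex of some covering chain from \(x\) to \(z\).
Let \(D^*(y)\) be the set of elements \(z\le y\) such that \(z\) is the least vertex of some covering chain from \(z\) to \(y\).
The least vertex of any covering chain from \(x\) to \(y\) belongs to \(U^*(x)\cap D^*(y)\).

Two elements of \(D^*(y)\) are joined through \(y\) by a walk of length at most \(2h-2\) whose least vertex is one of the two.
By Lemma~\ref{lem:coloring}, the elements of \(D^*(y)\) have distinct colors.
Let \(\Lambda(y)\) be the set of their labels.
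It contains at most one label of each color, so there are at most \((h+1)^c\) possibilities for \(\Lambda(y)\).

A pair \((x,y)\in\Inc(P)\) is of \emph{type \(1\)} if no element of \(U^*(x)\) has its label in \(\Lambda(y)\).
The \emph{signature} of such a pair is \(\Lambda(y)\).
All other incomparable pairs are of \emph{type \(2\)}.
For a pair \((x,y)\) of type \(2\), let \(p(x,y)\) be the least element of \(U^*(x)\) whose label is in \(\Lambda(y)\), and let \(q(x,y)\) be the element of \(D^*(y)\) with the same label.
These two elements are distinct, since otherwise \(x\le y\) in \(P\).
Let
\[
  \alpha(x,y)=
  \begin{cases}
    1&\text{if \(p(x,y)\prec q(x,y)\),}\\
    2&\text{if \(q(x,y)\prec p(x,y)\).}
  \end{cases}
\]
The \emph{signature} of a pair of type \(2\) is
\[
  \bigl(\Lambda(y),\,\varphi(p(x,y)),\,\alpha(x,y)\bigr).
\]
Altogether, there are at most \((2c+1)(h+1)^c\) signatures.

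\begin{claim}\label{clm:reversible}
  Every set of incomparable pairs with the same type and signature is reversible.
\end{claim}
\begin{proof}
  Otherwise, by Observation~\ref{obs:cycle}, there is an alternating cycle \((x_1,y_1),\dots,(x_k,y_k)\) whose pairs have the same type and signature.
  Let \(\Lambda\) be the common value of \(\Lambda(y_i)\).
  For each \(i\), let \(Q_i\) be a covering chain from \(x_i\) to \(y_{i+1}\), and let \(z_i\) be its least vertex.
  Then \(z_i\in U^*(x_i)\), and the label of \(z_i\) is in \(\Lambda(y_{i+1})=\Lambda(y_i)\).
  So the pairs are of type \(2\).
  Write \(p_i=p(x_i,y_i)\) and \(q_i=q(x_i,y_i)\).
  By the choice of \(p_i\), we have \(p_i\preceq z_i\).

  All the elements \(p_i\) and \(q_i\) have the same color, and their labels are in \(\Lambda\).
  Hence they also have the same level, say \(\ell\).
  Consider the walk which goes down from \(p_i\) to \(x_i\) along a chain witnessing \(p_i\in U^*(x_i)\), then up along \(Q_i\), and then down from \(y_{i+1}\) to \(q_{i+1}\) along a chain witnessing \(q_{i+1}\in D^*(y_{i+1})\).
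  Its length is at most
  \[
    \ell+(h-1)+(h-1-\ell)=2h-2.
  \]
  The least vertices of its three parts are \(p_i\), \(z_i\) and \(q_{i+1}\).
  Since \(p_i\preceq z_i\), the least vertex of the whole walk is \(p_i\) or \(q_{i+1}\).
  Lemma~\ref{lem:coloring} gives \(p_i=q_{i+1}\).

  If the common value of \(\alpha\) is \(1\), then \(q_{i+1}\prec q_i\) for all \(i\).
  If it is \(2\), then \(q_i\prec q_{i+1}\) for all \(i\).
  Both are impossible, as the indices are cyclic.
\end{proof}

Claim~\ref{clm:reversible} and Observation~\ref{obs:cover} prove the bound in Theorem~\ref{thm:upper}.

To see that the radius cannot be decreased, let \(G_n\) be obtained from \(K_n\) by replacing every edge with a path of length \(2h-2\).
Order its vertices so that the \(n\) original vertices come first.
Any two original vertices are at distance at least \(2h-2\).
So an original vertex weakly \((2h-3)\)-reaches only itself, and any other vertex weakly \((2h-3)\)-reaches only vertices of its own path.
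Hence \(\wcol_{2h-3}(G_n)\le 2h-1\).
Directing both halves of every path towards its midpoint gives a poset of height \(h\) with cover graph \(G_n\).
The original vertices and the midpoints form a copy of the poset of \(1\)-element and \(2\)-element subsets of an \(n\)-element set, ordered by inclusion.
The dimension of the latter poset tends to infinity with \(n\)~\cite{dushnik-miller}.
This finishes the proof of Theorem~\ref{thm:upper}.

\subsection{The characterization}

We now prove Theorem~\ref{thm:main}.
Condition (\ref{itm:be}) implies (\ref{itm:dim}) by Theorems~\ref{thm:zhu} and~\ref{thm:upper}.
Condition (\ref{itm:dim}) implies (\ref{itm:bdim}) and (\ref{itm:ldim}), since Boolean and local dimension do not exceed dimension.

Assume (\ref{itm:bdim}) or (\ref{itm:ldim}), fix \(r\ge 0\), and let \(d\) be the assumed bound for height \(r+2\).
Let a member of \(\calC\) contain a \(({\le}r)\)-subdivision of a graph \(\Gamma\), and let \(K\) be given by Lemma~\ref{lem:subdivision}.
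Since \(\calC\) is monotone, for every spanning subgraph \(H\) of \(K\) the poset \(P(H)\) is a subposet of a poset of height at most \(r+2\) with cover graph in \(\calC\).
So the hypothesis on the posets \(P(H)\) in Claim~\ref{clm:bdim} or in Claim~\ref{clm:ldim} is satisfied.
In either case, the average degree of \(K\) is bounded in terms of \(d\).
The average degree of \(\Gamma\) is at most twice as large.
Thus \(\calC\) has bounded expansion, and Theorem~\ref{thm:main} is proved.

\end{document}
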